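\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\conj}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Bounded exponential sums by classical methods]{Bounded Exponential Sums without the Two-Point Elliott Theorem}
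\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazin, Pylaiev and Tyrrell proved that if $f$ is multiplicative, has modulus one on a set of positive density and vanishes elsewhere, and $\sum_{n\le x}f(n)\e(n\al)$ is bounded, then $f$ differs summably on prime powers from some $\chi(n)n^{it}$. We give a short proof of this theorem which uses neither Tao's theorem on two-point correlations nor the Matom\"aki--Radziwi{\l}{\l} theorem. The main tool is an elementary large sieve inequality that treats all scales at once. Only classical results are quoted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Given a multiplicative function $f:\N\to\C$ and a real number $\al$, put
\[
S_f(x,\al):=\sum_{n\le x}f(n)\e(n\al),\qquad \e(\theta):=e^{2\pi i\theta}.
\]
When $|f|\le1$ and $\al$ is irrational, this sum is $o(x)$ by a theorem of Daboussi (see \cite{DD}), and Montgomery and Vaughan \cite{MV} made the saving quantitative. At the opposite extreme, one can ask for which $f$ the sum stays bounded. For $\al=0$ this question lies at the heart of the Erd\H{o}s discrepancy problem, solved by Tao \cite{TaoEDP}, and it was taken further by Klurman \cite{Klu} and by Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{KMPT}. General $\al$ was treated by Bazin, Pylaiev and Tyrrell \cite{BPT}.

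\bigbreak
These works all begin by showing that $f$ is \emph{pretentious} in the sense of Granville and Soundararajan \cite{GS}, and they all obtain this from Tao's logarithmically averaged two-point Elliott theorem \cite{TaoElliott}. That theorem in turn rests on the results of Matom\"aki and Radziwi{\l}{\l} \cite{MR} and of Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT} on short intervals. In \cite{BPT} the reduction is followed by a concentration inequality and three rounds of the `rotation trick' of \cite{KMPT}. The purpose of this paper is to show that the deep inputs can be dispensed with, and that one round of rotation is enough.

\subsection{Main result}
We prove the main theorem of \cite{BPT}.\footnote{We write $\U$ for the unit circle, $\T=\R/\Z$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. The letters $p$ and $\ell$ denote primes. An integer is \emph{$w$-rough} if it has no prime factor $\le w$.}

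\begin{thm}[{\cite[Theorem 1.1]{BPT}}]\label{main}
Suppose that $f:\N\to\U\cup\{0\}$ is multiplicative, that
\[
\sum_{p:f(p)=0}\frac1p<\infty,
\]
and that $\sup_x|S_f(x,\al)|<\infty$ for some $\al\in\R$. Then, for some Dirichlet character $\chi$ and some $t\in\R$,
\[
\sum_p\sup_{k\ge1}\left|f(p^k)-\chi(p^k)p^{ikt}\right|<\infty.
\]
\end{thm}

From now on $f$ and $\al$ are as in Theorem \ref{main}. With $C:=2\sup_x|S_f(x,\al)|$, we have
\begin{equation}\label{bounded}
\Big|\sum_{h=1}^Hf(n+h)\e(h\al)\Big|\le C\qquad(n,H\in\N).
\end{equation}

\subsection{Discussion of the proof}
We first list what is assumed, and then where the ideas come from.

\begin{remark}
We use Plancherel's theorem, the basic properties of Shannon entropy, the estimates of Mertens, Dirichlet's theorem that $\sum1/p$ diverges in every reduced residue class, and two further classical facts. The first is Vinogradov's theorem \cite[Chapter XI]{Vin} that $p\theta$ is equidistributed modulo one for irrational $\theta$. By partial summation it gives
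\begin{equation}\label{vinogradov}
\sum_{p\le P}\frac{\e(p\theta)}p=o(\log\log P)\qquad(\theta\notin\Q,\ P\to\infty).
\end{equation}
The second is Weyl's bound
\begin{equation}\label{weyl}
\zeta(s)-\frac1{s-1}\ll\frac{\log(|s|+16)}{\log\log(|s|+16)}\qquad(1\le\Re s\le2).
\end{equation}
This is \cite[Theorem 5.16]{Tit} on the line $\Re s=1$, and extends to the right by the Phragm\'en--Lindel\"of principle.
\end{remark}

\begin{remark}
Section \ref{rational} is a form of Tao's entropy decrement argument \cite{TaoElliott}, with conditioning on smaller primes as in Tao--Ter\"av\"ainen \cite{TT}. Frantzikinakis and Host \cite{FH} combined that argument with the equidistribution of primes to exclude irrational spectrum. In our setting \eqref{bounded} forbids certain residue classes outright, so no large deviation estimate is needed.
\end{remark}

\begin{remark}
Comparing a sum with its subsum over multiples of $p$ by the large sieve goes back to Elliott \cite[Chapter 4]{Ell}. The device was applied to consecutive values of multiplicative functions by Hildebrand \cite{Hil}, and to short intervals in \cite{MRTfourier}. Close in spirit to Section \ref{pretentious} are the works of Pandey--Radziwi{\l}{\l} \cite{PR} and Bazin--Klurman \cite{BK}, who deduce pretentiousness from a bound for the $L^1$ norm of $S_f(x,\cdot)$. The ingredients that we have not seen elsewhere are Lemma \ref{sieve} and its use in Proposition \ref{dilation}. They suffice in place of \cite{MR} because the \emph{whole} spectral measure of $f$ lies on the rationals. We do not reprove the theorems of \cite{MR} or \cite{TaoElliott} in general.
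\end{remark}

\begin{remark}
The passage to a single $t$ in Proposition \ref{reduction} is standard; see \cite[Section 5]{TaoEDP} and \cite{Klu}. The progression in Lemma \ref{rotation} is that of \cite{KMPT,BPT}. We average over it with Dirichlet series, which \cite{TaoEDP} also uses for the pretentious case, and this removes the concentration inequality.
\end{remark}

\subsection{Overview of the paper}
\begin{itemize}
\item In Section \ref{rational}, we show that every spectral measure of $f$ is carried by the rationals.
\item In Section \ref{pretentious}, we deduce that $f$ is pretentious, by turning an atom of this measure into an approximate eigenfunction of the dilations $\theta\mapsto p\theta$.
\item In Section \ref{rot}, we apply the rotation trick and finish the proof of Theorem \ref{main}.
\end{itemize}

\section{Reduction to rational spectrum}\label{rational}

In this section, we attach measures on $\T$ to a bounded sequence, and show that \eqref{bounded} confines those attached to $f$ to the rational points.

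\subsection{Spectral measures}
\begin{defn}
For $u:\N\to\C$ with $|u|\le1$, and for $x\ge3$, let
\[
G_u(\theta)=G_{u,x}(\theta):=\frac1{\sqrt{\log x}}\sum_{n\le x}\frac{u(n)}{\sqrt n}\,\e(-n\theta).
\]
We say that $u$ has \emph{spectral measure} $\sigma$ along a sequence of $x\to\infty$ if $|G_{u,x}(\theta)|^2d\theta$ converges weakly to $\sigma$ on $\T$ along that sequence.
\end{defn}

Since $\int_\T|G_u|^2\le2$, every sequence of $x\to\infty$ has a subsequence along which $u$ has a spectral measure. For fixed $c_1,\dots,c_N\in\C$, Parseval's identity and $(n+h)^{-1/2}=n^{-1/2}+O_N(n^{-3/2})$ give
\begin{equation}\label{parseval}
\int_\T\Big|\sum_{h=1}^Nc_h\e(h\theta)\Big|^2d\sigma(\theta)=\lim_x\frac1{\log x}\sum_{n\le x}\frac1n\Big|\sum_{h=1}^Nc_hu(n+h)\Big|^2.
\end{equation}

\subsection{The entropy argument}
\begin{prop}\label{spectrum}
If $\sigma$ is a spectral measure of $f$, then $\sigma(\T)>0$ and $\sigma(\T\smallsetminus\Q)=0$.
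\end{prop}

\begin{proof}
Choose $w$ so that $\sum1/d\le1/2$, where $d$ runs over the primes $p>w$ with $f(p)=0$ and the squares of all primes $p>w$. Every $w$-rough zero of $f$ is a multiple of some such $d$. These zeros therefore account for at most half of the sum of $1/n$ over $w$-rough $n\le x$. Hence $\sigma(\T)\ge\frac12\prod_{p\le w}(1-1/p)>0$.

\smallbreak
Now fix $H\in\N$, and a function $\tilde f$ with finitely many values such that $|f-\tilde f|\le1/H$. For $p>H$, call $n$ \emph{$p$-bad} if
\[
\Big|\sum_{h=1}^H\tilde f(n+ph)\e(h\al)\Big|>C+3.
\]
If $n=pm$, then $f(n+ph)=f(p)f(m+h)$ for all but at most one $h\le H$. So, by \eqref{bounded}, \emph{no multiple of $p$ is $p$-bad}.

Pick $n\le x$ at random with probability proportional to $1/n$, and set
\[
A_N:=\big(\tilde f(n+1),\dots,\tilde f(n+N)\big),\qquad R_y:=(n\bmod p)_{p\le y}.
\]
Pass to a subsequence of $x$ along which the law of $(A_N,R_y)$ converges for all $N,y\in\N$. All probabilities and entropies $\Ent$ below refer to the limiting laws. These laws are invariant under $n\mapsto n+1$, and the residues $n\bmod p$ are independent and uniform. Let $\beta_p$ be the probability that $n$ is $p$-bad.

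For $y=2^k\ge H$, put $N=2(H+1)y$ and $\eta_k=\Ent(A_N\mid R_y)/y$. Shifting $n$ only permutes the values of $R_{2y}$, so subadditivity and shift invariance give $\Ent(A_{2N}\mid R_{2y})\le2\Ent(A_N\mid R_{2y})$. Therefore
\begin{align*}
y(\eta_k-\eta_{k+1})&\ge\Ent(A_N\mid R_y)-\Ent(A_N\mid R_{2y})\\
&=\Ent(R_{2y}\mid R_y)-\Ent(R_{2y}\mid A_N,R_y)\\
&\ge\sum_{y<p\le2y}\big(\log p-\Ent(n\bmod p\mid A_N)\big).
\end{align*}
For $y<p\le 2y$, the word $A_N$ determines the set $J$ of $j\in\{1,\dots,p\}$ for which $n+j$ is $p$-bad. Each $j\in J$ excludes the class $n\equiv-j\pmod p$, so
\[
\Ent(n\bmod p\mid A_N)\le\mathbb E\log(p-|J|)\le\log p-\frac{\mathbb E|J|}p=\log p-\beta_p.
\]
Thus $\sum_{y<p\le2y}\beta_p/p\le\eta_k-\eta_{k+1}$. Summing over $k$, we find that $\sum_{p>H}\beta_p/p<\infty$.

\smallbreak
By \eqref{parseval}, for every $p>H$ we have
\[
\int_\T\Big|\sum_{h=1}^H\e\big(h(\al+p\theta)\big)\Big|^2d\sigma(\theta)\le(C+4)^2+H^2\beta_p.
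\]
Average this over $H<p\le P$ with weights $1/p$, and let $P\to\infty$. The average of $\beta_p$ tends to $0$. For irrational $\theta$, expanding the square and using \eqref{vinogradov} shows that the average of the integrand tends to $H$. Fatou's lemma gives $H\sigma(\T\smallsetminus\Q)\le(C+4)^2$, and $H$ was arbitrary.
\end{proof}

\section{Reduction to pretentious functions}\label{pretentious}

In this section, we deduce from Proposition \ref{spectrum} that $f$ pretends to be some $\chi(n)n^{it}$. The hypothesis \eqref{bounded} plays no further part until Section \ref{rot}.

\subsection{A large sieve at all scales}
The arcs of radius $p^{-4}$ about the fractions $a/p$ overlap when the primes have very different sizes. The next lemma says that one may nevertheless sum over all $p$ without loss. Moreover, mass lying close to the fractions with a fixed denominator contributes little.

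\begin{lem}\label{sieve}
Let $0<\ep\le1$, $Q\in\N$ and $w\ge Q/\ep^2$, and put $\Omega=\{\theta\in\T:\|Q\theta\|<\ep^2\}$. Then for every $G\in L^2(\T)$, with an absolute implied constant,
\[
\sum_{p>w}\frac1p\int_{|\theta|\le p^{-4}}\Big|\sum_{a=1}^{p-1}G\Big(\theta+\frac ap\Big)\Big|^2d\theta\ll\ep\int_\Omega|G|^2+\int_{\T\smallsetminus\Omega}|G|^2.
\]
\end{lem}

\begin{proof}
Let $\mathfrak M_\ell=\{\theta\in\T:\|\ell\theta\|\le\ell^{-3}\}$, and define the weight
\[
N_p:=\ep^{-1}\Ind_\Omega+\sum_{w<\ell\le p}\Ind_{\mathfrak M_\ell}.
\]
Fix $p>w$ and $|\theta|\le p^{-4}$, and write $\theta_a=\theta+a/p$ for $1\le a<p$. If $\theta_a\in\Omega$ then $\|Qa/p\|\le2\ep^2$, which happens for at most $4\ep^2p$ values of $a$, because $p\nmid Q$. Similarly, if $\ell<p$ and $\theta_a\in\mathfrak M_\ell$ then $\|\ell a/p\|\le2\ell^{-3}$, which happens for at most $4\ell^{-3}p$ values of $a$. By Minkowski's inequality,
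\[
\Big(\frac1p\sum_aN_p(\theta_a)^2\Big)^{1/2}\le2+1+\sum_{\ell<p}2\ell^{-3/2}\ll1.
\]
Each $\theta_a$ lies in $\mathfrak M_p$, so $N_p(\theta_a)\ge1$, and the Cauchy--Schwarz inequality gives
\[
\frac1p\Big|\sum_aG(\theta_a)\Big|^2\ll\sum_a\frac{|G(\theta_a)|^2}{N_p(\theta_a)^2}.
\]
As $\theta$ varies, the $\theta_a$ sweep out disjoint arcs in $\mathfrak M_p$. The sum in the lemma is therefore
\[
\ll\int_\T|G(\xi)|^2\sum_{p>w:\ \xi\in\mathfrak M_p}N_p(\xi)^{-2}\,d\xi.
\]
For fixed $\xi$, the successive values of $N_p(\xi)$ in the inner sum are $\kappa+1,\kappa+2,\dots$, where $\kappa=\ep^{-1}\Ind_\Omega(\xi)$. So that sum is at most $\ep$ on $\Omega$, and at most $2$ elsewhere.
\end{proof}

\subsection{Dilations}
For a sequence with multiplicative structure, Lemma \ref{sieve} shows that $G_u$ is almost an eigenfunction of $\theta\mapsto p\theta$ on $|\theta|\le p^{-4}$. This dilation sends $(p^{-5},p^{-4}]$ to $(p^{-4},p^{-3}]$. A given $\theta$ lies in more intervals of the second kind than of the first, and this imbalance will force mass down to $|\theta|\le x^{-c}$. There, all primes up to a power of $x$ act together.

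\begin{prop}\label{dilation}
Let $|u|\le1$, and let $\lambda(p)\in\U\cup\{0\}$ satisfy $\sum_{p:\lambda(p)=0}1/p<\infty$. Assume that $u(pm)=\lambda(p)u(m)$ for all sufficiently large $p$ and all $m$ with $p\nmid m$. Assume also that along some sequence of $x$, the function $u$ has a spectral measure $\sigma$ with $\sigma(\T\smallsetminus\Q)=0$ and $\mu:=\sigma(\{0\})>0$. Then
\[
\inf_{t\in\R}\Big(\frac{t^2}{x^2}+\sum_{p\le x}\frac{|\lambda(p)-p^{it}|^2}p\Big)
\]
is bounded along that sequence.
\end{prop}

\begin{proof}
Let $\ep=c\mu$, where $c>0$ is a small absolute constant, and choose $Q$ so that $\sigma(\{\theta:\|Q\theta\|>0\})<\ep$. Then fix a large $w\ge Q/\ep^2$. Let $x$ be a large member of the sequence, and put $y=x^\ep$ and $G=G_{u,x}$. With $\Omega$ as in Lemma \ref{sieve}, weak convergence gives
\begin{equation}\label{weak}
\int_{\T\smallsetminus\Omega}|G|^2\le\ep,\qquad \mu_1:=\int_{|\theta|\le w^{-4}}|G|^2\ge\frac\mu2.
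\end{equation}
Implied constants in this proof are absolute unless indicated.

\medbreak\noindent\emph{Step 1: an approximate functional equation.}
For $w<p\le y$, orthogonality gives
\[
\sum_{a=0}^{p-1}G\Big(\theta+\frac ap\Big)=\frac{\sqrt p}{\sqrt{\log x}}\sum_{m\le x/p}\frac{u(pm)}{\sqrt m}\,\e(-mp\theta)=\sqrt p\,\big(\lambda(p)G(p\theta)+E_p(p\theta)\big).
\]
Here $E_p$ involves only those $m\le x$ with $p\mid m$ or $m>x/p$, with coefficients of size at most $2/\sqrt{m\log x}$. Hence $\int_\T|E_p|^2\ll1/p+\log p/\log x$. Put
\[
\Delta_p(\theta):=\lambda(p)\sqrt p\,G(p\theta)-G(\theta)=\sum_{a=1}^{p-1}G\Big(\theta+\frac ap\Big)-\sqrt p\,E_p(p\theta).
\]
By Lemma \ref{sieve} and \eqref{weak},
\begin{equation}\label{eigen}
\sum_{w<p\le y}\frac1p\int_{|\theta|\le p^{-4}}|\Delta_p|^2\ll\ep+\sum_{w<p\le y}\Big(\frac1{p^2}+\frac{\log p}{p\log x}\Big)\ll\ep.
\end{equation}

\medbreak\noindent\emph{Step 2: mass very close to zero.}
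We claim that $\mu_2:=\int_{|\theta|\le y^{-3}}|G|^2\ge\mu/20$. Let $\mathcal P$ be the set of $w<p\le y$ with $|\lambda(p)|=1$. Apply the triangle inequality to $\lambda(p)\sqrt p\,G(p\theta)=G(\theta)+\Delta_p(\theta)$ on the ranges $p^{-5}<|\theta|\le p^{-4}$, and change variables on the left. By \eqref{eigen},
\begin{equation}\label{compare}
\Big(\sum_{p\in\mathcal P}\frac1p\int_{p^{-4}<|\theta|\le p^{-3}}|G|^2\Big)^{1/2}\le\Big(\sum_{p\in\mathcal P}\frac1p\int_{p^{-5}<|\theta|\le p^{-4}}|G|^2\Big)^{1/2}+O(\sqrt\ep).
\end{equation}
Now interchange sums and integrals, and use Mertens' theorem, recalling that $w$ is large. On the left, each $\theta$ with $y^{-3}<|\theta|\le w^{-4}$ is counted by all $p\in(|\theta|^{-1/4},|\theta|^{-1/3}]$ with $\lambda(p)\ne0$. Their total weight is at least $0.28$, since $\log\frac43>0.28$. On the right, only $|\theta|\le w^{-4}$ occurs, and it is counted only by $p\in(|\theta|^{-1/5},|\theta|^{-1/4}]$. Their total weight is at most $0.23$, since $\log\frac54<0.23$. So, if $c$ is small enough,
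\[
\sqrt{0.28(\mu_1-\mu_2)}\le\sqrt{0.23\mu_1}+O(\sqrt\ep)\le\sqrt{0.25\mu_1}.
\]
Thus $\mu_2\ge\frac3{28}\mu_1\ge\mu/20$, as claimed.

\medbreak\noindent\emph{Step 3: finding $t$.}
We may suppose that at least half of $\mu_2$ comes from $\theta>0$; otherwise replace $\theta$ by $-\theta$ below. Let $W(v)$ equal $1$ for $v\le-3\log y$, equal $0$ for $v\ge-2\log y$, and be linear in between. Define
\[
F(v):=e^{v/2}W(v)G(e^v)\qquad(v\in\R).
\]
Then $\|F\|_2^2\ge\mu/40$. Also $\|F'\|_2\ll x$, because $\int_\T|G'|^2\ll x^2$. For $w<p\le\sqrt y$ we have
\begin{multline*}
\lambda(p)F(v+\log p)-F(v)\\
=e^{v/2}\Big(W(v+\log p)\Delta_p(e^v)+\big(W(v+\log p)-W(v)\big)G(e^v)\Big),
\end{multline*}
and both terms on the right vanish unless $e^v\le y^{-2}\le p^{-4}$. Hence, by \eqref{eigen},
\[
\sum_{w<p\le\sqrt y}\frac1p\,\big\|\lambda(p)F(\cdot+\log p)-F\big\|_2^2\ll\ep+\sum_{p\le y}\frac1p\Big(\frac{\log p}{\log y}\Big)^2\ll1.
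\]
With $\widehat F(t)=\int_\R F(v)e^{itv}dv$, Plancherel's theorem turns these bounds into
\[
\int_\R|\widehat F(t)|^2\Big(\frac{t^2}{x^2}+\sum_{w<p\le\sqrt y}\frac{|\lambda(p)p^{-it}-1|^2}p\Big)dt\ll1,\qquad\int_\R|\widehat F(t)|^2dt\gg\mu.
\]
So the bracket is $O(1/\mu)$ for some $t$. The primes $p\le w$ and $\sqrt y<p\le x$ add only $O_{w,\ep}(1)$.
\end{proof}

\subsection{Completing the reduction}
It remains to move an atom of $\sigma$ to the origin, and to remove the dependence of $t$ on $x$. Write
\[
D(x;\chi,t):=\sum_{p\le x}\frac{|f(p)-\chi(p)p^{it}|^2}p.
\]

\begin{prop}\label{reduction}
We have $D(\infty;\chi,t)<\infty$ for some Dirichlet character $\chi$ and some $t\in\R$.
\end{prop}

\begin{proof}
Let $K(x)$ be the infimum of $q+t^2/x^2+D(x;\chi,t)$ over all $q\in\N$, all $\chi\bmod q$ and all $t\in\R$. We first show that $K(x)$ is bounded.

If not, then $K(x)\to\infty$ along a sequence of $x\to\infty$, along which we may assume that $f$ has a spectral measure $\sigma$. By Proposition \ref{spectrum}, $\sigma$ has an atom at some rational $b/q$. For each $\chi\bmod q$, put
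\[
u_\chi(n):=\frac{f(n)}{\ph(q)}\sum_{a\bmod q}\chi(a)\,\e\Big(-\frac{abn}q\Big).
\]
Then $|u_\chi|\le1$, and $u_\chi(pm)=f(p)\conj\chi(p)u_\chi(m)$ whenever $p\nmid qm$. Moreover,
\[
G_{u_\chi}(\theta)=\frac1{\ph(q)}\sum_{a\bmod q}\chi(a)G_f\Big(\theta+\frac{ab}q\Big),\qquad G_f\Big(\theta+\frac bq\Big)=\sum_{\chi\bmod q}G_{u_\chi}(\theta).
\]
Pass to a subsequence along which each $u_\chi$ has a spectral measure $\sigma_\chi$. By Cauchy--Schwarz, the first identity bounds $\sigma_\chi$ by a sum of rational translates of $\sigma$, so $\sigma_\chi(\T\smallsetminus\Q)=0$. In the same way, the second gives $0<\sigma(\{b/q\})\le\ph(q)\sum_\chi\sigma_\chi(\{0\})$. So Proposition \ref{dilation} applies to some $u_\chi$, with $\lambda=f\conj\chi$. It shows that $K(x)$ is bounded along the subsequence, a contradiction.

\smallbreak
Now fix an integer $K>\sup_xK(x)$, and let $x_k=\exp(2^k)$. For each $k\ge1$ there are a character $\chi_k$ of modulus at most $K$ and a real $t_k\ll x_k$ with $D(x_k;\chi_k,t_k)\le K$. Put $\tau=K!\,(t_{k+1}-t_k)$, so that $\tau\ll x_k^2$. Since $\chi_k(p)^{K!}=\chi_{k+1}(p)^{K!}=1$ for $p>K$, the triangle inequality gives $\sum_{p\le x_k}|1-p^{i\tau}|^2/p\ll1$. Hence, at $s=1+1/\log x_k+i\tau$,
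\[
\log|\zeta(s)|=\sum_{p\le x_k}\frac{\cos(\tau\log p)}p+O(1)=\log\log x_k+O(1).
\]
The right side of \eqref{weyl} is $o(\log x_k)$ here, so $|s-1|\ll1/\log x_k$ for large $k$. Thus $t_{k+1}-t_k\ll2^{-k}$, and $t_k$ tends to a limit $t$ with $t-t_k\ll1/\log x_k$. It follows that
\[
D(x_k;\chi_k,t)\ll1+(t-t_k)^2\sum_{p\le x_k}\frac{(\log p)^2}p\ll1.
\]
Some character occurs as $\chi_k$ for infinitely many $k$, and we take it as $\chi$.
\end{proof}

\section{The rotation trick}\label{rot}

In this section, we upgrade Proposition \ref{reduction} to Theorem \ref{main}. Fix $\chi\bmod q$ and $t$ as in that proposition, and let $g(n):=f(n)\conj\chi(n)n^{-it}$. Then $g:\N\to\U\cup\{0\}$ is multiplicative, and
\begin{equation}\label{gclose}
\sum_p\frac{|1-g(p)|^2}p<\infty.
\end{equation}

\subsection{Two lemmata}
The first lemma says that, once the small primes are removed, $g$ has the same large mean value in every residue class.

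\begin{lem}\label{mean}
For every sufficiently large $w$ there is a function $\rho$ on $(1,\infty)$, with $\frac12\le|\rho|\le1$, having the following property. If the prime factors of $M$ are exactly the primes $p\le w$, and $(a,M)=1$, then
\[
M(s-1)\sum_{r\equiv a\ (\mathrm{mod}\ M)}\frac{g(r)}{r^s}=\rho(s)+o(1)\qquad(s\to1^+).
\]
\end{lem}

\begin{proof}
Let $\rho(s)=\prod_{p>w}(1-p^{-s})\sum_{k\ge0}g(p^k)p^{-ks}$. Each factor has modulus at most $1$, and
\[
\log|\rho(s)|=-\sum_{p>w}\frac{1-\Re g(p)}{p^s}+O\Big(\frac1w\Big).
\]
As $1-\Re g(p)\le|1-g(p)|^2$, we get $|\rho|\ge\frac12$ for large $w$ from \eqref{gclose}.

Expand the condition $r\equiv a$ in characters $\psi\bmod M$. The principal character contributes $\ph(M)^{-1}\rho(s)\zeta(s)\prod_{p\le w}(1-p^{-s})$ to the sum over $r$, and this gives the main term. If $\psi$ is non-principal, then $\sum_p|1-\psi(p)|^2/p=\infty$ by Dirichlet's theorem, and so $\sum_p|1-g(p)\psi(p)|^2/p=\infty$ by \eqref{gclose}. The Euler product then gives
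\[
\sum_r\frac{g(r)\psi(r)}{r^s}\ll\zeta(s)\exp\Big(-\frac12\sum_p\frac{|1-g(p)\psi(p)|^2}{p^s}\Big)=o\Big(\frac1{s-1}\Big).\qedhere
\]
\end{proof}

The second lemma allows the terms of a short sum to be rotated independently.

\begin{lem}\label{rotation}
If $k_1,\dots,k_H\in\N$ are pairwise coprime, and coprime to $q\cdot H!$, then
\[
\sum_{j=1}^H|f(j)|\,|g(k_j)-1|\le16C.
\]
\end{lem}

\begin{proof}
Let $c_j=f(j)j^{-it}\e(j\al)$ and $k=k_1\cdots k_H$. Take $w\ge\max(q,H,k)$ large enough for Lemma \ref{mean}, and let $P$ be the product of the primes $p\le w$ not dividing $k$. By the Chinese remainder theorem, the conditions
\[
n\equiv0\pmod{qP\cdot H!},\qquad n+j\equiv k_j\pmod{k_j^2}\quad(1\le j\le H)
\]
define one residue class modulo $M=qPk^2\cdot H!$. For $n$ in this class, write $n+j=jk_jr_j$. Then $k_jr_j=1+n/j\equiv1\pmod{qP}$. Also $r_j$ is coprime to $k_j$, since $jr_j\equiv1\pmod{k_j}$. It is coprime to every other $k_{j'}$ too, since the prime factors of $k_{j'}$ divide $n+j'$ and exceed $H$. So $r_j$ is $w$-rough, the numbers $j,k_j,r_j$ are pairwise coprime, and $\chi(k_jr_j)=1$. It follows that
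\[
f(n+j)(n+j)^{-it}\e(j\al)=c_j\,g(k_j)g(r_j).
\]
Since $(n+j)^{-it}=n^{-it}+O_{H,t}(1/n)$, the bound \eqref{bounded} gives
\[
\Big|\sum_{j=1}^Hc_j\,g(k_j)g(r_j)\Big|\le C+O_{H,t}\Big(\frac1n\Big).
\]
Sum this over the positive $n$ in the class with weights $M(s-1)n^{-s}$, whose total tends to $1$ as $s\to1^+$. Apart from finitely many omissions, $r_j$ runs through a reduced class modulo $M/(jk_j)$, and the prime factors of this modulus are exactly the primes $p\le w$. As $n^{-s}=(jk_jr_j)^{-s}+O_H(n^{-2})$ for $1<s\le2$, Lemma \ref{mean} shows that the weighted sum of $g(r_j)$ is $\rho(s)+o(1)$ for every $j$. Therefore
\[
\Big|\sum_{j=1}^Hc_j\,g(k_j)\Big|\le2C.
\]

This bound remains valid when any of the $k_j$ are replaced by $1$. Subtracting two instances of it, we get $|\sum_{j\in J}c_j(g(k_j)-1)|\le4C$ for every $J\subseteq\{1,\dots,H\}$. Choose $J$ according to the sign of the real part of the summand, and then of the imaginary part. Adding the four resulting inequalities proves the lemma.
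\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Suppose that for every $w$ there is a $w$-rough $k$ with $|g(k)-1|\ge\frac12$. Then for any $H$ we can choose such numbers $k_1,\dots,k_H$ in succession so that Lemma \ref{rotation} applies. This gives $\sum_{j\le H}|f(j)|\le32C$ for all $H$, which is false, since $|f(p)|=1$ for infinitely many $p$.

So there is some $w\ge q$ such that every $w$-rough $k$ has $|g(k)-1|<\frac12$. For these $k$ we may write $g(k)=e^{i\vartheta(k)}$ with $|\vartheta(k)|<1$. If $k,k'$ are $w$-rough and coprime, then $\vartheta(kk')-\vartheta(k)-\vartheta(k')$ is a multiple of $2\pi$ of size less than $3$, and so it is zero. Hence, for any choice of exponents $m_p\ge1$, every finite subsum of $\sum_{p>w}\vartheta(p^{m_p})$ has size less than $1$. Separating the positive and negative terms gives $\sum_{p>w}|\vartheta(p^{m_p})|\le2$. The exponents were arbitrary, so
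\[
\sum_{p>w}\sup_{m\ge1}\left|f(p^m)-\chi(p^m)p^{imt}\right|=\sum_{p>w}\sup_{m\ge1}|g(p^m)-1|\le2.
\]
Each of the finitely many primes $p\le w$ contributes at most $2$, and the theorem follows.
\end{proof}

\end{document}
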